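\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Assumptions}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\rim}{\operatorname{rim}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pl}{\operatorname{polylog}}

\title{Crystallization for random potentials of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
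Give independent random weights to the patterns on a cube of side $n$ in $\Z^d$, and let $f$ be the resulting potential on the full shift. Discarding the patterns of low weight gives a random shift of finite type in the sense of McGoff and Pavlov. For $d\geq2$ and $n$ tending to infinity, we show that with probability tending to one $f$ has a unique ground state, which is carried by a finite orbit. We find the limiting law of this orbit and of the pressure. We then show that, at large finite $n$, the system has a first-order phase transition. Above a random freezing temperature the crystal has negligible density. Below it there is a unique equilibrium state, and this state has the long-range order of the ground state. In this sense a typical translation-invariant lattice interaction of finite range crystallizes.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 37D35, 82B26; secondary 37B51, 60C05.

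\noindent\textit{Key words.} Random subshifts of finite type, ground states, first-order phase transition.

\section{Introduction}

A local rule on $\Z^d$ may forbid some patterns, in which case it defines a shift of finite type (SFT). It may also weight the patterns, in which case it defines a translation-invariant interaction of finite range. When $d\geq2$, neither kind of rule need admit a periodic solution \cite{Ber,Rad86}. The \emph{crystal problem} asks why periodic order should nevertheless be the usual state of affairs at low temperature; see \cite{Rad91}.

McGoff \cite{McG} made the notion of a typical SFT precise by choosing the allowed words of length $n$ at random. McGoff and Pavlov \cite{MP} showed that in the $\Z^d$ version of this model, nonempty SFTs without finite orbits are rare. Here we treat weighted rules in the same way. The question is then whether a finite orbit beats all other configurations, and whether its order survives at positive temperature.

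Throughout, $d\geq2$, $\cA$ is a set of $q\geq2$ symbols, and $\nu$ is a nonatomic probability measure on $\mathbb R$ with compact support. Let $F=([-n/2,n/2)\cap\Z)^d$. For $x\in\cA^{\Z^d}$, the \emph{window} of $x$ at position $v$ is the pattern $x[v]=(x_{v+p})_{p\in F}$. Let $\omega(w)$, $w\in\cA^F$, be independent with law $\nu$, and put
\[
f(x)=\omega(x[0]).
\]
If $\nu$ is uniform on $[0,1]$, then we are sampling from Lebesgue measure on the unit cube of potentials of range $n$. In that case $\{w:\omega(w)\geq1-\alpha\}$ is the random set of allowed patterns of \cite{McG,MP}.

A \emph{ground state} is a shift-invariant probability measure that maximizes $\int f\,d\mu$. An \emph{equilibrium state} at inverse temperature $\beta\geq0$ is one that maximizes $h(\mu)+\beta\int f\,d\mu$, and the maximum is the \emph{pressure} $P_n(\beta)$. Set
\[
\Lambda(\beta)=\log\int \exp(\beta t)\,d\nu(t),\qquad p_0(\beta)=\log q+\Lambda(\beta),\qquad e_g=\min_{\beta>0}\frac{p_0(\beta)}{\beta}.
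\]
For $e>e_g$, let $\beta(e)$ be the least positive solution of $p_0(\beta)=\beta e$. Finally, as $\gamma$ runs over the finite orbits in $\cA^{\Z^d}$, let $Y_\gamma$ be independent random variables, where $Y_\gamma$ is the average of $|\gamma|$ independent samples from $\nu$. By Lemma \ref{limit}, almost surely $e_*=\sup_\gamma Y_\gamma$ exceeds $e_g$ and is attained at a single orbit $\gamma_*$.

We begin with zero temperature.

\begin{theorem}\label{ground}
With probability tending to one, $f$ has a unique ground state, and it is the uniform measure on a finite orbit $\gamma_n$. If $e_n$ is the average of $f$ on $\gamma_n$, then $(\gamma_n,e_n)$ converges in distribution to $(\gamma_*,e_*)$. Every finite orbit equals $\gamma_*$ with positive probability.
\end{theorem}

In particular, the period is tight as the range grows. The limiting distribution function $\prod_\gamma\PP(Y_\gamma\leq t)$ of $e_n$ plays the part of the reciprocal zeta function in \cite{McG,MP}. The number $e_n$ also determines the pressure.

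\begin{theorem}\label{pressure}
For $e>e_g$, let $P^e(\beta)=p_0(\beta)$ if $\beta\leq\beta(e)$, and $P^e(\beta)=\beta e$ if $\beta\geq\beta(e)$. Then
\[
\sup_{\beta\geq0}|P_n(\beta)-P^{e_n}(\beta)|\to0\quad\text{in probability.}
\]
\end{theorem}

The function $P^e$ has a corner, but this alone says nothing about singularities of $P_n$. Our main result is that the corner is already present at finite $n$, and that it marks the onset of crystalline order. For an invariant measure $\mu$, let $\rho(\mu)$ be the $\mu$-probability that $x[0]$ is a window of a point of $\gamma_n$.

\begin{theorem}\label{main}
Let $\delta>0$. With probability tending to one, there is a number $\beta_n$ with $|\beta_n-\beta(e_n)|<\delta$ such that:
\begin{enumerate}
\item[(1)] for $0\leq\beta<\beta_n$, every equilibrium state $\mu$ satisfies $\rho(\mu)\leq\delta$;
\item[(2)] for $\beta>\beta_n$, there is exactly one equilibrium state, and it is the average of mutually singular Gibbs states $\mu^y$, $y\in\gamma_n$, with
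\[
\mu^y\bigl(x[v]=y[v]\bigr)\geq1-\delta\quad\text{for all }v\in\Z^d;
\]
\item[(3)] at $\beta_n$ there are equilibrium states of both kinds, $P_n$ is not differentiable, and
\[
|P_n'(\beta_n-)-\Lambda'(\beta(e_n))|<\delta,\qquad|P_n'(\beta_n+)-e_n|<\delta.
\]
\end{enumerate}
\end{theorem}

Thus translation symmetry is spontaneously broken for $\beta>\beta_n$, unless $\gamma_n$ is a fixed point. McGoff and Pavlov proposed the heuristic that typical $\Z^d$-SFTs resemble $\Z$-SFTs. For interactions, Theorem \ref{ground} confirms it at zero temperature. Theorem \ref{main} shows that it fails at positive temperature, since finite-range interactions on $\Z$ have no phase transitions.

Finite orbits of random SFTs were studied further by Broderick \cite{Bro}, and the pressure of a fixed potential on a random $\Z$-SFT by McGoff \cite{McG2}. For a single transformation, typical periodicity of ground states is a central theme of ergodic optimization \cite{BZ,Con,HKL}. In statistical mechanics the known results point the other way: Baire-generic summable interactions have nonperiodic ground states \cite{vEM}, and nonperiodic ground states of finite-range models can be stable under a class of perturbations \cite{Mie}. Our model is a translation-invariant lattice form of Derrida's random energy model \cite{Der}; a one-dimensional form with spatial disorder appears in \cite{FPR}. First-order transitions are usually established by Pirogov--Sinai theory \cite{PS,Zah}, which has been extended to certain interactions of long finite range \cite{LMP}. We borrow from that theory the use of contours and restricted ensembles. We have no expansion for the disordered phase, however, and we use an entropy argument in its place. The encoding of patterns by their repeats comes from \cite{McG,MP}. The new difficulty here is that a window contributes to the energy every time it occurs.

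Section \ref{prelim} sets up the notation and treats finite orbits. Section \ref{partition} contains two estimates on random partition functions, and the rest of the argument is deterministic. Theorems \ref{ground} and \ref{pressure} are proved in Section \ref{gs}, and Theorem \ref{main} in Section \ref{transition}. Section \ref{remarks} contains some remarks and questions.

\section{Preliminaries}\label{prelim}

We use the supremum norm on $\Z^d$ and natural logarithms. We write $\pl$ for any quantity bounded by a fixed power of $\log n$.

\subsection{Finite orbits}

The derivative of $p_0(\beta)/\beta$ has the sign of $\beta\Lambda'(\beta)-\Lambda(\beta)-\log q$. This expression increases strictly from $-\log q$, and it tends to infinity because $\nu$ has no atom at the top of its support. Hence $p_0(\beta)/\beta$ decreases up to a point $\beta_g$, where it equals $e_g=\Lambda'(\beta_g)$. For $e>e_g$ we therefore have $\beta(e)<\beta_g$ and $\Lambda'(\beta(e))<e$. Moreover $\beta(e)$ is strictly decreasing in $e$.

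\begin{lemma}\label{limit}
For $t>e_g$, we have $\sum_\gamma\PP(Y_\gamma>t)<\infty$. Almost surely $\sup_\gamma Y_\gamma$ exceeds $e_g$ and is attained exactly once. Each orbit attains it with positive probability.
\end{lemma}

\begin{proof}
The number of subgroups of index $j$ in $\Z^d$ is at most polynomial in $j$, and each fixes $q^j$ points. If $|\gamma|=j$, then
\[
\PP(Y_\gamma>t)\leq\exp\bigl(j(\Lambda(\beta_g)-\beta_gt)\bigr)=q^{-j}\exp\bigl(-j\beta_g(t-e_g)\bigr).
\]
This proves the first claim.

Tilt $\nu$ by the density $\exp(\beta_gt-\Lambda(\beta_g))$, so that its mean becomes $e_g$. By the Berry--Esseen theorem, if $C$ is large, then a sum of $j$ tilted samples lies in $(je_g,je_g+C]$ with probability at least $j^{-1/2}$ for all large $j$. Undoing the tilt gives $\PP(Y_\gamma>e_g)\geq\exp(-\beta_gC)\,q^{-j}j^{-1/2}$. If $j$ is prime, then, since $d\geq2$, there are more than $j$ subgroups of index $j$. Each is the stabilizer of $(q^j-q)/j$ orbits. As $\sum j^{-1/2}$ diverges over the primes, almost surely some $Y_\gamma$ exceeds $e_g$. By the first claim the supremum is attained, and ties have probability zero.

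Finally, choose $t$ strictly between $e_g$ and the top of the support of $\nu$. By independence and the first claim, with positive probability a given $Y_\gamma$ exceeds $t$ and no other does.
\end{proof}

Call a finite orbit \emph{short} if it has at most $n^{3/4}$ points, and let $W(\gamma)=\{y[0]:y\in\gamma\}$. The next fact is a variant of a lemma in \cite{MP}.

\begin{lemma}\label{FW}
For large $n$, two points of short orbits that agree on a cube of side at least $n/2$ are equal. In particular, the sets $W(\gamma)$ for short $\gamma$ are disjoint, and $|W(\gamma)|=|\gamma|$.
\end{lemma}

\begin{proof}
A point in an orbit of size $j$ has period $j$ in each coordinate direction. Sequences with periods $j$ and $j'$ that agree in $j+j'$ consecutive places are equal \cite{FW}. Apply this in each direction in turn.
\end{proof}

\subsection{Probabilistic framework}\label{framework}

By Lemma \ref{FW}, the averages of $f$ on the short orbits have the same joint law as the corresponding $Y_\gamma$. Given $\eta>0$, use Lemma \ref{limit} to choose $t>e_g$ with $\PP(e_*>t)>1-\eta$, and then $j_0$ with $\sum_{|\gamma|>j_0}\PP(Y_\gamma>t)<\eta$. Outside an event of probability $2\eta$, the best orbit of size at most $j_0$ is unique and has average greater than $t$, while every larger short orbit has average at most $t$.

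Let $W_0$ be the union of the sets $W(\gamma)$ with $|\gamma|\leq j_0$. For large $n$, the weights on $W_0$ form a vector whose dimension and law do not depend on $n$. We condition on this vector. By dominated convergence, and since $\eta$ is arbitrary, it suffices to work in the following setting.

\begin{standing}\label{standing}
The weights on $W_0$ are fixed, and the others are independent with law $\nu$. We are given an orbit $\gamma$ with $W(\gamma)\subset W_0$, on which $f$ has average $e$, and a number $e'\in(e_g,e)$. Let $\mathcal O_n$ be the event that $f$ has average at most $e'$ on every other short orbit. A statement holds \emph{with high probability} (w.h.p.) if the probability that $\mathcal O_n$ occurs and the statement fails tends to zero. We write $\beta_*=\beta(e)$.
\end{standing}

We must show that w.h.p.\ $\gamma_n=\gamma$ and the conclusions of Theorems \ref{pressure} and \ref{main} hold. All constants may depend on the data above, but not on $n$, which is always taken large.

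\subsection{Cells and blocks}

A window is \emph{crystalline} if it lies in $W(\gamma)$, and a position is crystalline if its window is. Let $\chi$ be the indicator function of $W(\gamma)$. For a function $g$ of windows and a finite set $D\subset\Z^d$, put $g_D(x)=\sum_{v\in D}g(x[v])$.

Fix a \emph{reference value} $\beta_0\in(0,\beta(e'))$. This interval contains $\beta_*$. Put
\[
\psi=\beta_0\omega-\Lambda(\beta_0),\qquad b=b(\beta_0)=p_0(\beta_0)-\beta_0e.
\]
Then $b$ has the sign of $\beta_*-\beta_0$, and $\psi+b\chi$ has average $\log q$ on $W(\gamma)$. For $w\notin W_0$, let $\Lambda_\tau=\log\E\exp(\tau\psi(w))$. This convex function of $\tau$ vanishes at $\tau=1$, where its derivative is $I=\beta_0\Lambda'(\beta_0)-\Lambda(\beta_0)<\log q$. So we may fix $\tau>1$, then $\kappa$, and then $K\geq2$, such that
\begin{equation}\label{kappa}
\max\Bigl\{\frac{\Lambda_\tau+\log q}{\tau},\ \beta_0e'-\Lambda(\beta_0)\Bigr\}<\kappa<\frac{\log q}{(1+1/K)^d}.
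\end{equation}
It follows that $0<I\leq\Lambda_\tau/(\tau-1)<\kappa$.

Let $r$ be a multiple of $|\gamma|$ with $r\sim n/\log^3n$. Let $L$ and $\ell$ be the least multiples of $r$ with $L\geq Kn$ and $\ell\geq n/2+3dr$. Put $F^+=[-\ell,\ell]^d$. A \emph{cell} is a translate of $[0,r)^d$ by $r\Z^d$, and a \emph{block} is a translate of $B_0=[0,L)^d$ by $L\Z^d$.

The blocks form a copy of $\Z^d$, and two blocks are \emph{adjacent} if they are at distance one in this copy. If $S$ is a union of blocks, then $|S|$ is its number of sites, $S^{(k)}$ is the union of the blocks within distance $k$ of $S$, and $\partial S=S^{(1)}\setminus S$. The sets $S+F^+$ and $\inte S=\{v:v+F^+\subset S\}$ are unions of cells. The blocks that meet a translate of $F^+$ are pairwise adjacent.

\begin{defn}
For a finite union of cells $D$, define the \emph{capped energy} and the \emph{excess} by
\[
\Psi_D=\sum_{c\subset D}\min\{\psi_c,\kappa|c|\}-\chi_D,\qquad
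\exc_D=\sum_{c\subset D}\bigl(((1-\chi)\psi)_c-\kappa|c|\bigr)^+,
\]
where $c$ runs over cells. Let $\rim_D$ be the number of noncrystalline positions in $D$ that lie within distance $n/4$ of a crystalline position in $D$.
\end{defn}

Since $\psi$ is bounded,
\begin{equation}\label{cap}
\Psi_D+\chi_D\leq\psi_D\leq\Psi_D+\exc_D+C\chi_D.
\end{equation}

\begin{defn}\label{colors}
Given $x$, a block $B$ is \emph{solid}, with \emph{color} $y\in\gamma$, if $x=y$ on $B^{(1)}$. It is \emph{fluid}, with color $0$, if $B^{(1)}$ contains no crystalline position. Otherwise it is \emph{bad} and has no color.
\end{defn}

Adjacent colored blocks have the same color, and all positions in a solid block are crystalline.

\begin{lemma}\label{rimlemma}
There is $c_0>0$ such that if $S$ is a finite union of bad blocks, then $\rim_{S^{(2)}}\geq c_0|S|$. If $S$ is a finite union of nonsolid blocks, then $S^{(2)}$ contains at least $c_0|S|$ noncrystalline positions.
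\end{lemma}

\begin{proof}
Let $B$ be bad. For some $y\in\gamma$, the equation $x[v]=y[v]$ holds at some but not all positions of $B^{(1)}$. So it holds at some $v\in B^{(1)}$ and fails at a nearest neighbor of $v$, whose window contains a site $p$ with $x_p\neq y_p$. At least $(n/5)^d$ positions $v'$ satisfy $\|v'-v\|\leq n/4$ and $p\in v'+F$. None of them is crystalline, by Lemma \ref{FW}. Each position is counted for at most $5^d$ blocks $B$, which gives the first claim. The second follows, since a fluid block contains only noncrystalline positions.
\end{proof}

\subsection{Entropy and Gibbs states}\label{thermo}

From now on, \emph{stationary} and \emph{ergodic} refer to the action of $L\Z^d$. For a stationary measure $\mu$, let $h(\mu)$ be its entropy per site, and write $\langle g\rangle_\mu=\mu(g_{B_0})/|B_0|$. A \emph{maximizer} for $g$ is a stationary measure that maximizes $h(\mu)+\langle g\rangle_\mu$, and the maximum is the pressure of $g$. Here we allow $g$ to depend on the position modulo $L\Z^d$. The equilibrium states are the shift-invariant maximizers for $\beta\omega$, and the average of the translates of any maximizer for $\beta\omega$ is an equilibrium state.

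We use the following standard facts \cite[Chapters 15 and 16]{Geo}, applied with the patterns on blocks as symbols. Ergodic components of maximizers are maximizers. Weak limits of maximizers for convergent $g$ are maximizers for the limit. The one-sided derivatives of the pressure in a direction $g'$ are the extreme values of $\langle g'\rangle$ over maximizers. Maximizers are Gibbs states. The entropy of $x_{B_0}$, given all lexicographically earlier blocks, is $|B_0|h(\mu)$. We also use repeatedly that, for a random variable $X$ with finitely many values,
\begin{equation}\label{gibbs}
H(X)+\E\,G(X)\leq\log\sum_u\exp G(u),
\end{equation}
with equality when the law of $X$ is proportional to $\exp G$.

\section{Partition functions}\label{partition}

This section proves two estimates. The first says that there is room to reward both the excess and the rim of the crystal without raising the partition function.

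\begin{prop}\label{upper}
There is $\theta>0$ such that, for each $\eps>0$, the following holds w.h.p. Let $S$ and $S'$ be disjoint finite unions of blocks, and on each block of $S'$ let $x$ be fixed equal to some point of $\gamma$. Then, with $D=S\cap\inte(S\cup S')$,
\[
\sum_{x\in\cA^S}\exp\bigl(\psi_D+b\chi_D+\theta(\exc_D+\rim_D)\bigr)\leq q^{|S|}\exp(\eps|S|).
\]
\end{prop}

The proof of Proposition \ref{upper} uses the upper bound in \eqref{kappa} only through $\kappa<\log q$, so it is valid for every fixed $K\geq2$. Taking $S$ to be a large cube and using \eqref{gibbs}, we find that w.h.p.\ every stationary $\mu$ satisfies
\begin{equation}\label{var}
h(\mu)+\beta_0\langle\omega\rangle_\mu+b(\beta_0)\langle\chi\rangle_\mu+\theta\langle\exc\rangle_\mu\leq p_0(\beta_0)+\eps.
\end{equation}

The second estimate says that the capped energy hardly feels the boundary condition.

\begin{prop}\label{twosided}
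For each $\eps>0$, the following holds w.h.p. For every finite union of blocks $S$, every union of cells $D\subset S+F^+$, and every choice of $x$ outside $S$,
\[
q^{|S|}\exp(-\eps|S|)\leq\sum_{x\in\cA^S}\exp\Psi_D\leq q^{|S|}\exp(\eps|S|).
\]
\end{prop}

\subsection{Repeated windows}

Let $S$, $S'$ and $D$ be as in Proposition \ref{upper}. Assume for now that $A=S\cup S'$ lies in the cube $Q=[0,ML)^d$, where $M$ is fixed. Note that $Q$ has $\pl$ cells. All error terms in this subsection are uniform in $S$, $S'$ and $x$.

For $x\in\cA^A$, let $m(w)$ be the number of positions in $D$ with window $w$, and write $m(v)=m(x[v])$. Let $m^+(v)\leq m(v)$ be the number of $v'\in D$ for which $x$ has the same pattern on $v'+F^+$ as on $v+F^+$. For a cell $c\subset D$ and a window $w$ that occurs in $D$, put
\[
t_c=\max_{v\in c}m^+(v),\qquad t(w)=\max\{t_c:w\text{ occurs at a position in }c\}.
\]
The next lemma lets us replace $m$ by $t$, whose level sets are described by cells.

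\begin{lemma}\label{mult}
We have $\sum_{v\in D}(1-m^+(v)/m(v))=o(n^d)$ and $\sum_w|t(w)-m(w)|=o(n^d)$.
\end{lemma}

\begin{proof}
Extend $x$ to a configuration with periods $ML\Z^d$, and translate it by a uniform $V\in Q$. This gives a shift-invariant random field in which every pattern has entropy at most $\log|Q|$. The entropy of the pattern on a box is a concave function of each side length, and it vanishes at length zero. The side of $F^+$ is $n+O(r)$. So the entropy of the pattern on $F^+$, given the pattern on $F$, is $O((r/n)\log n)=o(1)$. Conditioning also on whether $V\in D$ can only lower it. Hence $\sum_{v\in D}\log(m(v)/m^+(v))=o(n^d)$, which implies the first claim.

Since $t(x[v])\geq m^+(v)$, the first claim bounds $\sum_w(m(w)-t(w))^+$. On the other hand, $w$ occurs at $t(w)$ or more positions of $D^+=D+[-r,r]^d$. Thus $\sum_w(t(w)-m(w))^+\leq|D^+\setminus D|$. This is $o(n^d)$, because $D$ is a union of boundedly many boxes.
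\end{proof}

Put $T=\lfloor n^{d-1/(2d)}\rfloor$. For an equivalence relation on $A$, let $z(p)$ denote the size of the class of $p$.

\begin{lemma}\label{relation}
There is a family $\mathcal R$ of at most $\exp(\pl)$ equivalence relations on $A$ such that each $x$ is constant on the classes of some member of $\mathcal R$ for which:
\begin{enumerate}
\item[(i)] $z(p)\geq t_c$ for every cell $c\subset D$ and every $p\in c+F$;
\item[(ii)] $z(p)\geq\lfloor n/|\gamma|\rfloor^d$ if $p\in S'$, or if $p$ is within distance $n/4$ of a crystalline position in $D$.
\end{enumerate}
Moreover, if $t_c>T$, then the set of windows at positions in $c$ is $W(\gamma')$ for a short orbit $\gamma'$.
\end{lemma}

\begin{proof}
A \emph{link} is a set of identifications of the form $p\sim p+g$, where $g$ is fixed and $p$ ranges over a box. There are polynomially many links in $Q$. It is therefore enough to generate the relation by $\pl$ links that $x$ respects.

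Fix $c$, and choose $v_c\in c$ with $m^+(v_c)=t_c$. Let $u$ be the pattern of $x$ on $v_c+F^+$, and let $O$ be the set of the $t_c$ positions in $D$ at which it occurs. In each cell that meets $O$, choose one $v'\in O$ and link $v'+F^+$ with $v_c+F^+$.

Let $G$ be the group generated by the differences of points of $O$ that share a cell. Each such difference $g$ has norm at most $r$ and is a period of $u$. Some $O(\log n)$ of these differences generate $G$. Indeed, each new generator either raises the rank or at least halves the covolume, which always lies between $1$ and $(dr)^d$. For each of these generators $g$, add the link $p\sim p+g$ inside $v_c+F^+$.

We claim that
\begin{equation}\label{steinitz}
p\sim p+g\qquad\text{for all }p\in c+F\text{ and all }g\in G\text{ with }\|g\|\leq r.
\end{equation}
The Steinitz lemma \cite{GS} states that vectors in $\mathbb R^d$ of norm at most $r$ and sum zero can be ordered so that all partial sums have norm at most $dr$. Write $g$ as a sum of generators and their negatives, and apply the lemma to these vectors together with $-g$. After a cyclic rotation that puts $-g$ last, we obtain a path from $p$ to $p+g$ that stays within $2dr$ of $p$. It lies in $v_c+F^+$, which proves \eqref{steinitz}.

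Let $p\in c+F$ and $v\in O$, and let $v'$ be the point chosen in the cell of $v$. Then $p+(v-v_c)\sim p+(v-v')\sim p$. This gives (i).

For (ii), choose one crystalline position $v$ in each cell of $D$ that has one. On $v+F$, and on each block of $S'$, add the $d$ links that express periodicity with period $|\gamma|$ in the coordinate directions.

Finally, suppose that $t_c>T$. Some cell contains at least $T/\pl$ points of $O$. So, for each $i$, two of them lie on a line in the $i$th coordinate direction, at a distance $j_i\leq n^{1/(2d)}\pl$. By \eqref{steinitz}, $x$ agrees on $c+F$ with a configuration that has periods $j_1,\dots,j_d$ in the coordinate directions. Its orbit has at most $\prod j_i\leq n^{3/4}$ points. All of its windows occur in $c$, since $j_i\leq r$.
\end{proof}

Fix such a relation for each $x$, independently of $\omega$, and put
\[
\Delta=\sum_{p\in S}\Bigl(1-\frac1{z(p)}\Bigr).
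\]
At most $|S|-\Delta$ classes are contained in $S$, so at most $q^{|S|-\Delta}$ patterns $x$ have a given relation. Call a position of $D$ a \emph{repeat} if its window occurs at a lexicographically earlier position of $D$. By (i), $z(v)\geq m^+(v)$ on $D$. Hence Lemma \ref{mult} and (ii) give
\begin{equation}\label{Delta}
\#\{\text{repeats}\}=\sum_{v\in D}\Bigl(1-\frac1{m(v)}\Bigr)\leq\Delta+o(n^d),\qquad\chi_D+\rim_D\leq\Delta+o(n^d).
\end{equation}

Thus repeats cost $\Delta\log q$ in entropy. We now show that, away from the crystal, they return less than this in energy. Write $\tilde\psi=\psi+b\chi$, and $\tilde\psi(W)=\sum_{w\in W}\tilde\psi(w)$ for a set of windows $W$.

\begin{lemma}\label{repeats}
W.h.p., for all $S$, $S'$ and $x$ as above,
\[
\sum_{v\text{ a repeat}}\tilde\psi(x[v])\leq\kappa\Delta+(\log q-\kappa)\chi_D+o(n^d).
\]
\end{lemma}

\begin{proof}
Put $a=(\log q)/\tau$, so that $\kappa-a\geq\Lambda_\tau/\tau\geq0$. Fix $A$, a relation in $\mathcal R$, and a union of cells $D'\subset D$. Let $k$ be the number of classes that meet $D'+F$. As $x$ varies over the patterns that are constant on classes, the set $W$ of windows at positions in $D'$ takes at most $q^k$ values. For each value, $\E\exp(\tau\tilde\psi(W))\leq C\exp(\Lambda_\tau|W|)$, where $C$ accounts for $W_0$. There are $\exp(\pl)$ choices of the data that we fixed. By Markov's inequality, w.h.p.\ all these sets satisfy
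\begin{equation}\label{union}
\tilde\psi(W)\leq(\kappa-a)|W|+ak+n^{1/(4d)}.
\end{equation}

Now fix $x$, and for $t\geq2$ let $W_t=\{w:t(w)\geq t\}$. By Lemma \ref{mult}, up to errors $o(n^d)$, the sum to be bounded is $\sum_{t\geq2}\tilde\psi(W_t)$, and the number of repeats is $\sum_{t\geq2}|W_t|$. The set $W_t$ consists of the windows in the cells with $t_c\geq t$. For $t\leq T$ we use \eqref{union}. By Lemma \ref{relation}(i), we may replace $k$ there by the number $k_t$ of classes of size at least $t$. For $t>T$, the set $W_t$ is a disjoint union of sets $W(\gamma')$ with $\gamma'$ short. So $\mathcal O_n$ and \eqref{kappa} give
\[
\tilde\psi(W_t)\leq\kappa|W_t|+(\log q-\kappa)|W_t\cap W(\gamma)|.
\]
Summing over $t$ and using \eqref{Delta}, we obtain
\[
\sum_{t\geq2}\tilde\psi(W_t)\leq(\kappa-a)\Delta+a\Bigl(\sum_{t=2}^Tk_t+\sum_{t>T}|W_t|\Bigr)+(\log q-\kappa)\chi_D+o(n^d).
\]
It remains to bound the bracket by $\Delta+o(n^d)$. First,
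\[
\sum_{t=2}^Tk_t=\sum_{p\in A}\frac{\min\{z(p),T\}-1}{z(p)},
\]
and the sites of $S'$ contribute $O(T)$, by Lemma \ref{relation}(ii). Second, we have $(1-T/m)^+\leq(1-T/m^+)^++(1-m^+/m)$ whenever $m^+\leq m$. Hence Lemma \ref{mult} gives
\[
\sum_{t>T}|W_t|=\sum_{v\in D}\Bigl(1-\frac T{m(v)}\Bigr)^++o(n^d)\leq\sum_{p\in S}\Bigl(1-\frac T{z(p)}\Bigr)^++o(n^d).
\]
For each $p\in S$, the two summands add up to $1-1/z(p)$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $C_1$ be a deterministic bound for $|\psi|$, and put
\[
\theta=\min\{\tau-1,\ (\log q-\kappa)/(1+C_1)\}.
\]
Suppose first that $S\cup S'\subset Q$. Let $\xi_c$ be the sum of $\psi(x[v])$ over the positions $v\in c$ that are not repeats and whose windows lie outside $W_0$. By \eqref{Delta}, the number of noncrystalline repeats is at most $\Delta-\chi_D+o(n^d)$, and
\[
\exc_D+\rim_D\leq\sum_{c\subset D}(\xi_c-\kappa|c|)^++(1+C_1)(\Delta-\chi_D)+o(n^d).
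\]
Also $\Delta-\chi_D\geq-o(n^d)$. So, by Lemma \ref{repeats}, w.h.p.\ the exponent in the proposition is at most
\begin{equation}\label{majorant}
\sum_{c\subset D}\bigl(\xi_c+\theta(\xi_c-\kappa|c|)^+\bigr)+\Delta\log q+o(n^d)
\end{equation}
for all $x$. For fixed $x$ the variables $\xi_c$ are independent, and
\[
\E\exp\bigl(\xi_c+\theta(\xi_c-\kappa|c|)^+\bigr)\leq\E\exp\xi_c+\E\exp\bigl(\tau\xi_c-(\tau-1)\kappa|c|\bigr)\leq2.
\]
Group the patterns $x$ according to their relation. We find that the sum over $x$ of the exponential of \eqref{majorant} has expectation at most $q^{|S|}\exp(o(n^d))$. There are boundedly many choices of $S$, $S'$ and the pattern on $S'$. By Markov's inequality, the proposition holds for all of them, with $\eps/2$ in place of $\eps$. It then holds in every translate of $Q$ by $L\Z^d$.

For general $S$, tile $\Z^d$ by such translates. By averaging, we can place the tiling so that at most a fraction $4d/M$ of the blocks of $S$ lie in the two outer layers of their tiles. Intersect $S$ and $S'$ with each tile. The exponent for $(S,S')$ exceeds the sum of the exponents for these pieces by at most $C|S|/M$, where $C$ does not depend on $M$. The sums for the pieces factorize. Now take $M>2C/\eps$.
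\end{proof}

\subsection{Arbitrary boundary conditions}

\begin{proof}[Proof of Proposition \ref{twosided}]
Order the blocks of $S$, and assign each cell $c\subset D$ to the last block $B$ with $c\subset B+F^+$. Then $\Psi_c$ does not depend on later blocks. By summing over the blocks in reverse order, we reduce to the case $S=B=B_0$. There are then at most $\exp(Cn^d)$ relevant choices of $D$ and the boundary condition.

Let $a>0$ be small. Removing from $D$ the cells not contained in $B+[-(\frac12-a)n,(\frac12-a)n]^d$ changes $\Psi_D$ by $O(an^d)$. So we may assume that there are no such cells, and that $D$ is nonempty. Each window then meets $B$ in at least $(an/2)^d$ sites.

We need a geometric fact. Suppose that one position is chosen in each cell of a union of cells $D'\subset D$, and that the windows at these positions cover $N$ sites of $B$. Then
\begin{equation}\label{hall}
|D'|\leq(1+1/K)^dN.
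\end{equation}
To see this, replace each site by the unit cube centered at it, and contract toward the center of $B$ by the factor $L/(L+n)$. Each point of $D$ lands in $B$ and moves by at most $n/2-an^2/(L+n)$, which is less than $n/2-r-1$. So the image of each cell of $D'$ lies in the window chosen for that cell. Comparing volumes gives \eqref{hall}.

For $u\in\cA^B$, put $X_u=\exp(\Psi_D+\chi_D)$, evaluated at $x_B=u$. Let $k$ be fixed, and consider a tuple $(u_1,\dots,u_k)$. Order the pairs $(j,v)\in\{1,\dots,k\}\times D$ lexicographically. Call a pair \emph{old} if its window occurs at an earlier pair, and call a cell old for $u_j$ if it contains an old pair $(j,v)$. The \emph{record} of the tuple lists one old pair from each old cell, together with an earlier occurrence of its window. There are $\exp(\pl)$ records.

Let $N_j$ be the number of sites of $B$ covered by the old windows recorded for $u_j$. The symbol at each of these sites is a copy of an earlier symbol or of a boundary symbol. So at most $\prod_jq^{|B|-N_j}$ tuples have a given record. The cells that are not old contain distinct windows, and together they contribute a bounded factor to $\E\prod_jX_{u_j}$. By \eqref{hall}, the old cells of $u_j$ contribute at most $\exp(\kappa(1+1/K)^dN_j)$. With $c'=\log q-\kappa(1+1/K)^d>0$, we conclude that for each record
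\begin{equation}\label{moment}
\sum_{\text{tuples with this record}}\E\prod_{j=1}^kX_{u_j}\leq Cq^{k|B|}\exp\Bigl(-c'\sum_jN_j\Bigr).
\end{equation}
Therefore $\sum_uX_u$ exceeds $q^{|B|}\exp(\eps|B|)$ with probability at most $\exp(\pl-k\eps|B|)$. For large $k$ this survives the union bound, and the upper bound follows.

For the lower bound, call $u$ \emph{regular} if its windows at positions in $D$ are distinct and lie outside $W_0$. The fraction of $u$ that are not regular is at most $Cn^{2d}q^{-(an/2)^d}$. Let $Z$ be the sum of $X_u$ over regular $u$. For such $u$ we have $X_u=\exp\Psi_D$. Under the law tilted by $\exp\psi$, the variable $\psi(w)$ has mean $I<\kappa$. By the law of large numbers, $\E\exp\min\{\psi_c,\kappa|c|\}\geq1/2$ for regular $u$. Thus $\E Z\geq q^{|B|}\exp(-\pl)$.

Let $J$ be the sum of $\E X_uX_{u'}$ over the ordered pairs of regular patterns that share a window, including $u=u'$. By \eqref{moment},
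\[
J\leq q^{2|B|}\exp\bigl(\pl-c'(an/2)^d\bigr).
\]
We now follow the proof of Janson's inequality \cite{Jan}. Write $Z=Z_u+Z_u'$, where $Z_u$ collects the terms that share a window with $u$. Each $X_{u'}$ is increasing in the weights. Condition on the weights of the windows of $u$, which do not affect $Z_u'$, and apply the FKG inequality. For $t\geq0$ this gives
\[
\E[X_u\exp(-tZ)]\geq\E[X_u\exp(-tZ_u)]\,\E\exp(-tZ_u')\geq\E[X_u(1-tZ_u)]\,\E\exp(-tZ).
\]
Summing over $u$ yields $-\frac d{dt}\log\E\exp(-tZ)\geq\E Z-tJ$. Integrating up to $t=\E Z/(2J)$ and applying Markov's inequality, we get
\[
\PP(Z\leq\E Z/2)\leq\exp\bigl(-(\E Z)^2/(8J)\bigr).
\]
This is doubly exponentially small in $n^d$, so the union bound applies again.
\end{proof}

\section{Ground states and pressure}\label{gs}

Above $\beta_*$, every noncrystalline position carries a cost.

\begin{lemma}\label{cold}
Let $\beta_*<\beta_0<\beta(e')$ and $\eps>0$, and put $c_1=|b(\beta_0)|/\beta_0$. W.h.p., for all $\beta\geq\beta_0$, all finite unions of blocks $S$, and all boundary conditions that agree with a point of $\gamma$ on each block of $\partial S$,
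\[
\sum_{x\in\cA^S}\exp\bigl(\beta(\omega-e)_S+\beta c_1(1-\chi)_S\bigr)\leq\exp(\beta\eps|S|).
\]
\end{lemma}

\begin{proof}
We have $\psi+b\chi-\log q=\beta_0(\omega-e)+|b|(1-\chi)$. So for $\beta=\beta_0$ this is Proposition \ref{upper} with $S'=\partial S$ and $D=S$. For larger $\beta$, use $\sum a_i^t\leq(\sum a_i)^t$ with $t=\beta/\beta_0$.
\end{proof}

Below we often intersect a union of blocks with a large cube of blocks $V$, and let $V$ grow with $n$ fixed. Changing the sets or the configuration within a bounded distance of the boundary of $V$ changes all energies and logarithms of partition functions by $o(|V|)$. We do this without further comment.

\begin{proof}[Proof of Theorem \ref{ground}]
Fix $\beta_0$ as in Lemma \ref{cold}, and take $\eps=c_0c_1/2$. Given $x$, let $S$ be the union of the nonsolid blocks in $V$. On a solid block $B$ we have $(\omega-e)_B=0$, because $|\gamma|$ divides $L$. All noncrystalline positions lie in nonsolid blocks. Keeping one term in Lemma \ref{cold} and using Lemma \ref{rimlemma}, we obtain
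\[
(\omega-e)_V\leq-\tfrac12c_0c_1|S|+o(|V|).
\]
So every invariant measure satisfies
\[
\int f\,d\mu\leq e-\tfrac12c_0c_1\,\mu(B_0\text{ is not solid}).
\]
Under a ground state, all blocks are therefore solid. They have a common color, so $x\in\gamma$. Thus w.h.p.\ the ground state is unique and $(\gamma_n,e_n)=(\gamma,e)$. The remaining claims follow from Section \ref{framework} and Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pressure}]
Let $0<\beta_0\leq\beta_*$. Since $b(\beta_0)\geq0$, \eqref{var} gives $P_n(\beta_0)\leq p_0(\beta_0)+\eps$ w.h.p. Proposition \ref{twosided} for large cubes, together with \eqref{cap}, gives $P_n(\beta_0)\geq p_0(\beta_0)-\eps$. The functions $P_n$ are uniformly Lipschitz, so the convergence is uniform on $[0,\beta_*]$. For $\beta\geq\beta_*$, Theorem \ref{ground} gives
\[
\beta e\leq P_n(\beta)\leq P_n(\beta_*)+(\beta-\beta_*)e,
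\]
and $p_0(\beta_*)=\beta_*e$.
\end{proof}

\section{The phase transition}\label{transition}

To prove Theorem \ref{main} we must exclude ergodic maximizers that mix large regions of different colors. The errors in Section \ref{partition} are proportional to volume, while the interfaces between such regions could have arbitrarily small density. We therefore apply those estimates only near the interfaces, and we compare the remaining regions with the \emph{exact} pressure.

In this section the blocks, and also $\psi$, $\Psi$, $\exc$ and $\theta$, are those of the reference value $\beta_0=\beta_*$, for which $b=0$. The constants $C$ and $O(\cdot)$ do not depend on $\delta$ or $\beta$.

\subsection{Pure regions}

Define the \emph{impurity} at a position $v$ by $\iota^0=\chi(x[v])$ for the color $0$, and by $\iota^y=\mathbf1\{x[v]\neq y[v]\}$ for a color $y\in\gamma$. Then $\iota^i$ vanishes on blocks of color $i$.

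Let $\phi$ equal $\beta\omega$ plus a constant, and let $p$ be its pressure. Let $\pi_i(\lambda)$ be the pressure of $\phi-\lambda\iota^i$. Given $\delta>0$, let $\lambda_i$ minimize $\pi_i(\lambda)+\lambda\delta$ on $[0,1]$. Then
\begin{equation}\label{lagrange}
\pi_i(\lambda_i)\leq p-\lambda_i\delta.
\end{equation}
If $\pi_i(1)>p-\delta$, then $\lambda_i<1$, and the right derivative of $\pi_i$ at $\lambda_i$ is at least $-\delta$. In that case $\phi-\lambda_i\iota^i$ has a maximizer $m_i$ with $\langle\iota^i\rangle_{m_i}\leq\delta$.

For a finite union of blocks $R$, let $R^-$ be the union of those blocks of $R$ that are not adjacent to its complement. Define
\[
Z_y(R)=\sum_{x\,:\,x=y\text{ off }R^-}\exp(\phi-\lambda_y\iota^y)_R,\qquad
Z_0(R)=\sum_{x\in\cA^R}\exp(\phi-\lambda_0\iota^0)_{\inte R}.
\]

\begin{lemma}\label{solid}
If $P_n(\beta)<\beta e+\delta$, then for all $y\in\gamma$ and all $R$,
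\[
\log Z_y(R)\leq(p-\lambda_y\delta)|R|+C(1+\beta)\delta|\partial R|.
\]
\end{lemma}

\begin{proof}
The point mass at $y$ shows that $\pi_y(1)>p-\delta$, so $m_y$ exists. Let $Z(x')$ be the sum defining $Z_y(R)$, with the boundary condition $x'$ off $R^-$ in place of $y$. Since $m_y$ is a Gibbs state, the case of equality in \eqref{gibbs} gives
\[
\int\log Z(x')\,dm_y(x')=H(x_{R^-}\mid x_{\Z^d\setminus R^-})+m_y\bigl((\phi-\lambda_y\iota^y)_R\bigr)\leq\pi_y(\lambda_y)|R|.
\]
Here we used that the conditional entropy is at most $h(m_y)|R^-|$.

The difference $|\log Z(x')-\log Z_y(R)|$ is at most $C(1+\beta)|B_0|$ times the number of blocks of $R\setminus R^-$ that do not have color $y$ in $x'$. One site with $x'\neq y$ makes $n^d$ positions impure. So each block fails to have color $y$ with $m_y$-probability at most $C\delta$. Now use \eqref{lagrange}.
\end{proof}

\begin{lemma}\label{fluid}
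Let $\delta>0$ be small. W.h.p., for all $\beta$ with $|\beta-\beta_*|\leq\delta^2$ and all $R$,
\[
\log Z_0(R)\leq(p-\lambda_0\delta)|R|+C\delta|\partial R|,
\]
where $\phi=\beta\omega-\Lambda(\beta_*)$.
\end{lemma}

\begin{proof}
Take $\eps=\delta^2$ in Section \ref{partition}. We have $\phi=\psi+O(\delta^2)$. By \eqref{var}, \eqref{cap} and Proposition \ref{twosided},
\begin{equation}\label{pvalue}
\log q-O(\delta^2)\leq\pi_0(1)\leq\pi_0(\lambda_0)\leq p\leq\log q+O(\delta^2).
\end{equation}
So $m_0$ exists, and \eqref{var} gives $\langle\exc\rangle_{m_0}=O(\delta^2)$. Write $\pi=\pi_0(\lambda_0)$, $g=\phi-\lambda_0\chi$ and $S=R^{(1)}$.

Let $Z(x')$ be the sum of $\exp g_{S+F^+}$ over the configurations equal to $x'$ off $S$. The set $S+F^+$ is the disjoint union of $\inte R$ and $\partial R+F^+$. We sum first over $\partial R$, using \eqref{cap} and the lower bound in Proposition \ref{twosided}. For every $x'$ this gives
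\begin{equation}\label{below}
\log Z(x')\geq\log Z_0(R)+(\pi-O(\delta^2))|\partial R|.
\end{equation}

Order the blocks of $S$ lexicographically. Let $D_B$ be the union of the cells $c$ for which $B$ is the last block of $S$ with $c\subset B+F^+$. By the Gibbs property and the chain rule, $\int\log Z(x')\,dm_0(x')=\sum_BT_B$, where
\[
T_B=H\bigl(x_B\mid x\text{ off }S\text{ and on the earlier blocks of }S\bigr)+m_0(g_{D_B}).
\]
If $B\subset R$, then all blocks adjacent to $B$ lie in $S$, and $D_B$ is a fundamental domain for $L\Z^d$. The conditioning includes the whole lexicographic past of $B$. Hence $T_B\leq\pi|B|$.

If $B\subset\partial R$, we use \eqref{cap}, \eqref{gibbs} and the upper bound in Proposition \ref{twosided} to get
\[
T_B\leq(\log q+O(\delta^2))|B|+m_0(\exc_{D_B}+C\chi_{D_B})\leq(\pi+O(\delta))|B|.
\]
Sum over $B$, compare with \eqref{below}, and use \eqref{lagrange}.
\end{proof}

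\subsection{Contours}

Consider an ergodic random coloring of some of the blocks by a fixed finite set of colors, such that adjacent colored blocks have the same color. Call the uncolored blocks bad. Fix $k_1\geq1$. A \emph{contour} is a connected component of the set of blocks within distance $k_1$ of a bad block. Its \emph{diameter} is the longest side of its bounding box, measured in blocks; this is at most its number of blocks. We write $\dens$ for the density of a stationary set of blocks.

The \emph{hull} of a finite contour is the set of blocks that cannot be joined to infinity by a nearest-neighbor path avoiding the contour. It lies in the bounding box. The \emph{border} of the hull is the set of blocks outside it and adjacent to it. These blocks are adjacent to the contour. For $d\geq2$, the border is connected (\cite[Lemma 2.23]{Kes}; see also \cite{Tim}). It meets no contour, so it has a single color. It also follows that any other contour either lies in the hull and has smaller diameter, or misses both the hull and its border. Hence two hulls are either nested, or disjoint and nonadjacent.

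The next lemma selects contours that are frequent enough to be cheap to describe.

\begin{lemma}\label{select}
Let $\delta>0$. For all large $n$, one of the following holds.
\begin{enumerate}
\item[(a)] Almost surely all contours are finite and each block lies in finitely many hulls. The blocks that lie in no hull have density at least $1-\delta$, and they share a nonrandom color.
\item[(b)] There is a union of contours $\Gamma$ of positive density, whose set of bad blocks we denote by $\Gamma_0$, and a labeling by colors of all the blocks outside $\Gamma_0$. Both are equivariant functions of the coloring, and:
\begin{enumerate}
\item[(i)] adjacent labels are equal, and each block of $\Gamma\setminus\Gamma_0$ is labeled by its color;
\item[(ii)] for each $i$, $\dens(\text{label }i\text{ but not color }i)\leq\delta\dens(\text{label }i)$;
\item[(iii)] the entropy per block of $\Gamma_0$ and the labeling is at most $(n+C)\dens(\Gamma)$.
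\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n$ so large that $\sum_{s\geq1}s^d\exp(-ns)\leq\delta$. If a stationary family of contours of diameter $s$ has density $a$, then its hulls, counted with multiplicity, have density at most $s^da$.

Suppose that for every $s$, the contours of diameter at least $s$ have density less than $\exp(-ns)$. Then the finiteness and density claims in (a) hold. Recolor each maximal hull with the color of its border. All blocks are now colored, and adjacent blocks agree. So there is only one color, and it is nonrandom by ergodicity. This is (a).

Otherwise, choose $s$ for which the bound fails, and let $\Gamma$ initially be the union of the contours of diameter at least $s$. We will enlarge $\Gamma$ while preserving two properties: the contours outside $\Gamma$ have diameter less than $s$, and their hulls miss $\Gamma$. Call a contour outside $\Gamma$ \emph{outer} if its hull is maximal among these hulls. Label the hull of each outer contour by the color of its border, and label every other block outside $\Gamma_0$ by its own color. Then (i) holds.

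Suppose that (ii) fails for $i$. Then, for some $s'$, the outer contours with label $i$ and diameter at least $s'$ have density at least $\exp(-ns')\dens(\text{label }i)>0$. Add them to $\Gamma$, relabel, and repeat. To see that this stops, let $N$ be the number of colors, and let $M_j$ be the largest diameter of an outer contour with label $j$, or zero if there is none. Each step lowers $M_i$, and every newly exposed outer contour has diameter less than the old value of $M_i$. So the positive integer $\sum_j(N+1)^{M_j}$ decreases. When the process stops, (ii) holds.

It remains to prove (iii). In each step, including the initial one, we add contours of total density $a$. For some $s$, each of them has at least $s$ blocks, and they lie in an already known set of density $u\leq a\exp(ns)$. In a large cube, describe them by giving one block from each, their shapes, and the coloring on them. The number of connected sets of $k$ blocks containing a given block is at most exponential in $k$. So this description has entropy per block at most
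\[
\frac as\Bigl(1+\log\frac{us}a\Bigr)+Ca\leq(n+C+1)a.
\]
The set $\Gamma$ and the coloring on it determine all labels, by (i). Summing over the steps gives (iii).
\end{proof}

\subsection{Maximizers are pure}

We say that an ergodic measure has \emph{dominant color} $i$ if $B_0$ has color $i$ with probability at least $1-\delta$.

\begin{prop}\label{pure}
Let $\delta>0$ be small. W.h.p.\ the following holds for all $\beta\geq\beta_*-\delta^2$. Every ergodic maximizer for $\beta\omega$ has a dominant color, and this color lies in $\gamma$ if $\beta>\beta_*+\delta^2$. Two ergodic maximizers with the same dominant color $y\in\gamma$ are equal.
\end{prop}

\begin{proof}
Let $\mu$ and $\mu'$ be ergodic maximizers, and let $(x,x')$ be distributed according to an ergodic joining of them. Color a block by the pair of its colors in $x$ and $x'$, and call it bad if it is bad in either. When $\beta>\beta_*+\delta^2$, we count fluid blocks as bad. We show that alternative (b) of Lemma \ref{select} is impossible.

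Suppose that (b) holds. Let $a=\dens(\Gamma_0)$, so that $0<\dens(\Gamma)\leq(2k_1+1)^da$. Let $a_1$ and $a_2$ be the densities of the blocks of $\Gamma_0$ that are bad in $x$ and in $x'$, so that $a_1+a_2\geq a$. When we consider $x$, a label means the first coordinate of the label. Properties (i) and (ii) pass to this coordinate.

Let $V$ be a large cube of blocks, and condition on $\Gamma_0$ and the labels in $V^{(k_1+1)}$. By (iii), this costs entropy at most $o(1)\dens(\Gamma)|V|+o(|V|)$, where $o(1)$ stands for $(n+C)/L^d$. We have $H(x_V)+\mu(\phi_V)\geq p|V|$. Thus \eqref{gibbs} shows that, for any function $G$ of $x_V$ and these labels,
\begin{equation}\label{master}
p|V|\leq o(1)\dens(\Gamma)|V|+\mathbf E\log\sum_{x_V}\exp G+\mathbf E(\phi_V-G)+o(|V|).
\end{equation}
Here $\mathbf E$ refers to the joining, and the sum is over the patterns compatible with the labels. All sets below are to be intersected with $V$.

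\medskip\noindent\emph{Case 1: $|\beta-\beta_*|\leq\delta^2$.}
Take $\phi=\beta\omega-\Lambda(\beta_*)$ and $\eps=\delta^2$. By \eqref{pvalue}, $P_n(\beta)=\beta e+O(\delta^2)$, so Lemmas \ref{solid} and \ref{fluid} both apply. The constant $k_1$ will be chosen below, independently of $\delta$.

Let $3\leq k\leq k_1-2$, and put $S=\Gamma_0^{(k)}$. Split $\partial S$ into the set $U$ of blocks with label $0$ and the set $S'$ of blocks with labels in $\gamma$. Let $R_i$ be the set of blocks with label $i$ outside $S\cup U$. The blocks of $\partial S$ lie in $\Gamma$, so their labels are their colors. In particular $U+F^+$ has no crystalline position, and $x=y$ on $(R_y\setminus R_y^-)^{(1)}$. By (i), the sets
\[
D=S\cap\inte(S\cup S'),\qquad U+F^+,\qquad\inte R_0,\qquad R_y\quad(y\in\gamma)
\]
partition the positions. Take
\[
G=\psi_D+\theta(\exc_D+\rim_D)+\Psi_{U+F^+}+(\phi-\lambda_0\iota^0)_{\inte R_0}+\sum_{y\in\gamma}(\phi-\lambda_y\iota^y)_{R_y}.
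\]
Sum $\exp G$ first over the symbols in $U$, using Proposition \ref{twosided}. What remains factorizes into the sum in Proposition \ref{upper} and the sums $Z_i(R_i)$. The sets $S$, $U$ and $\partial R_i$ lie in $\Gamma$. Hence Lemmas \ref{solid} and \ref{fluid}, together with \eqref{pvalue}, give
\[
\log\sum_{x_V}\exp G\leq p|V|-\delta\sum_i\lambda_i|R_i|+C\delta|\Gamma|+o(|V|).
\]
By \eqref{cap},
\[
\phi_V-G\leq\sum_i\lambda_i\iota^i_{R_i}-\theta(\exc_D+\rim_D)+\exc_{U+F^+}+C\delta|\Gamma|+o(|V|).
\]
By (ii), the density of the first sum on the right is at most $\delta\sum_i\lambda_i\dens(R_i)+\delta\dens(\Gamma)$. So all terms of volume order cancel in \eqref{master}.

Now $D$ contains $\Gamma_0^{(k-1)}$, and $U+F^+$ lies in $\Gamma_0^{(k+2)}\setminus\Gamma_0^{(k-1)}$. By Lemma \ref{rimlemma}, $\rim_D$ has density at least $c_0a_1$. Let $X_k$ be the density per site of the total excess of $x$ and $x'$ in $\Gamma_0^{(k)}$. Adding \eqref{master} to its counterpart for $x'$ and letting $V$ grow, we get
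\[
0\leq(C\delta+o(1))(2k_1+1)^da-\theta c_0a-\theta X_{k-1}+X_{k+2}-X_{k-1}.
\]
If $\delta$ is small in terms of $k_1$ and $n$ is large, then
\[
X_{k+2}\geq(1+\theta)X_{k-1}+\tfrac12\theta c_0a\qquad(3\leq k\leq k_1-2).
\]
Take $k_1=3j+2$. Iterating gives $X_{3j+2}\geq\frac12(1+\theta)^{j-1}\theta c_0a$. But the excess per site is bounded, so $X_{3j+2}\leq C(6j+5)^da$. For a large constant $j$, which does not depend on $\delta$, this is a contradiction.

\medskip\noindent\emph{Case 2: $\beta>\beta_*+\delta^2$.}
Take $\phi=\beta(\omega-e)$, so that $p\geq0$, and let $k_1=1$. Let $c_1$ be the constant of Lemma \ref{cold} for $\beta_0=\beta_*+\delta^2$. We apply Lemmas \ref{solid} and \ref{select} with a number $\delta'<\delta$ in place of $\delta$, and Lemma \ref{cold} with $\eps=\delta'$. By Theorem \ref{pressure}, w.h.p.\ the hypothesis of Lemma \ref{solid} holds for all $\beta$ in this case.

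Let $R_y$ be the set of blocks with label $y$, and take
\[
G=\phi_{\Gamma_0}+\beta c_1(1-\chi)_{\Gamma_0}+\sum_{y\in\gamma}(\phi-\lambda_y\iota^y)_{R_y}.
\]
Bad blocks at distance at most two belong to the same contour. So Lemma \ref{rimlemma} shows that $(1-\chi)_{\Gamma_0}$ has density at least $c_0a_1$. As in Case 1, the sum factorizes and the terms of volume order cancel. Adding the inequalities \eqref{master} for $x$ and $x'$ gives
\[
0\leq(C\beta\delta'+o(1))3^da-\beta c_0c_1a.
\]
If $\delta'$ is small and $n$ is large, this is false for every $\beta$ in this case.

\medskip
Thus (a) holds for every ergodic joining, and the claims about dominant colors follow. Suppose that $\mu$ and $\mu'$ both have dominant color $y\in\gamma$. Then $x=x'$ outside the maximal hulls, which are finite and nonadjacent. Almost every ergodic component of $\mu\times\mu'$ is a joining of $\mu$ and $\mu'$. So $(\mu\times\mu')$-almost surely there is no infinite path of blocks on each of which $x$ and $x'$ differ. Both measures are Markov fields on the graph of blocks, with the same specification. By van den Berg's theorem \cite{vdB}, two such fields are equal if independent samples almost surely have no infinite path of disagreement. Hence $\mu=\mu'$.
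\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat small $\delta$, and to obtain errors $O(\delta)$. Let $\mu$ be a maximizer for $\beta\omega$, where $|\beta-\beta_*|\leq\delta^2$. By Theorem \ref{pressure}, w.h.p.\ every such $\mu$ has $h(\mu)+\beta_*\langle\omega\rangle_\mu\geq p_0(\beta_*)-O(\delta^2)$. Subtract this from \eqref{var} at the two reference values $\beta_*\pm\delta$, with $\eps=\delta^2$. Since $b(\beta_*\pm\delta)=\pm\delta(\Lambda'(\beta_*)-e)+O(\delta^2)$, we obtain
\begin{equation}\label{energy}
\langle\omega\rangle_\mu=(1-\langle\chi\rangle_\mu)\Lambda'(\beta_*)+\langle\chi\rangle_\mu\,e+O(\delta).
\end{equation}
Recall that $\Lambda'(\beta_*)<e$, and let $\bar e$ be the midpoint of these two numbers. Define
\[
\beta_n=\inf\{\beta\geq0:P_n'(\beta+)\geq\bar e\}.
\]
By Theorem \ref{pressure} and convexity, w.h.p.\ $|\beta_n-\beta_*|<\delta^2$. Every maximizer has $\langle\omega\rangle<\bar e$ if $\beta<\beta_n$, and $\langle\omega\rangle\geq\bar e$ if $\beta>\beta_n$. By Proposition \ref{pure} and \eqref{energy}, the dominant color of each ergodic maximizer is $0$ when $\beta_*-\delta^2\leq\beta<\beta_n$, and it lies in $\gamma$ when $\beta>\beta_n$.

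This proves (1) for $\beta\geq\beta_*-\delta^2$. On $[0,\beta_*-\delta^2]$, the function $b$ is bounded below by a positive constant. Apply \eqref{var} at a fine finite grid of reference values, and use Theorem \ref{pressure}. For any given $\eps>0$, we find that w.h.p.\ $b(\beta)\rho(\mu)\leq\eps$ for all equilibrium states on this interval. This completes (1).

Let $\beta>\beta_n$. Translations permute the ergodic maximizers and act transitively on $\gamma$. By Proposition \ref{pure}, there is therefore exactly one ergodic maximizer $\mu^y$ with each dominant color $y\in\gamma$, and there are no others. These measures are mutually singular Gibbs states, and they satisfy the bound in (2). Their only shift-invariant convex combination is their average. This proves (2).

Finally, let $\beta$ tend to $\beta_n$ from either side, and take weak limits of equilibrium states. We obtain equilibrium states at $\beta_n$ with $\rho\leq\delta$ and with $\rho\geq1-\delta$, for which $\int f\,d\mu$ equals $P_n'(\beta_n-)$ and $P_n'(\beta_n+)$, respectively. The second has an ergodic component with dominant color in $\gamma$, and the translates of this component give a state of the form in (2). Now \eqref{energy} gives the rest of (3).
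\end{proof}

\section{Remarks}\label{remarks}

\begin{rmk}
The assumption $d\geq2$ is used in the contour argument, and also in Lemma \ref{limit}. When $d=1$, there are only about $q^j/j$ orbits of size $j$, and $\sum_\gamma\PP(Y_\gamma>e_g)$ converges. With positive probability no orbit then exceeds $e_g$. Mathieu and Wilson \cite{MW} found a similar dichotomy for the cycle of least mean weight in a randomly weighted complete graph.
\end{rmk}

\begin{rmk}
At $\beta_g$ the entropy $p_0(\beta)-\beta p_0'(\beta)$ vanishes, and the random energy model freezes into a glass \cite{Der}. Since $\beta(e_*)<\beta_g$ almost surely, our model crystallizes before it reaches this point. By Theorem \ref{main}(3), the jump in entropy at $\beta_n$ converges in distribution to the positive random variable $\beta(e_*)\bigl(e_*-\Lambda'(\beta(e_*))\bigr)$.
\end{rmk}

\begin{rmk}
We have not shown that the equilibrium state is unique for $\beta<\beta_n$. We have also used throughout that $\nu$ has compact support, so Gaussian weights are not covered. Finally, Theorem \ref{ground} shows that the probability of a nonperiodic ground state tends to zero, but it gives no rate, and it does not exclude that this probability is positive for each large $n$. How fast does it decay?
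\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} 152 (1993).

\bibitem{Ber} R. Berger, The undecidability of the domino problem, \emph{Mem. Amer. Math. Soc.} 66 (1966).

\bibitem{BZ} J. Bochi and Y. Zhang, Ergodic optimization of prevalent super-continuous functions, \emph{Int. Math. Res. Not.} (2016).

\bibitem{Bro} R. Broderick, Finite orbits in random subshifts of finite type, arXiv:1506.02600.

\bibitem{Con} G. Contreras, Ground states are generically a periodic orbit, \emph{Invent. Math.} 205 (2016).

\bibitem{Der} B. Derrida, Random-energy model: an exactly solvable model of disordered systems, \emph{Phys. Rev. B} 24 (1981).

\bibitem{vEM} A. van Enter and J. Mi\c{e}kisz, Typical ground states for large sets of interactions, \emph{J. Stat. Phys.} 181 (2020).

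\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965).

\bibitem{FPR} S. Franz, G. Parisi and F. Ricci-Tersenghi, Mosaic length and finite interaction-range effects in a one dimensional random energy model, arXiv:0711.4780.

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980).

\bibitem{HKL} Z. Hao, I. Koval and Z. Li, Prevalence of the periodicity of maximizing measures, arXiv:2611.34744.

\bibitem{Jan} S. Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} 1 (1990).

\bibitem{Kes} H. Kesten, Aspects of first passage percolation, \emph{Lecture Notes in Math.} 1180, Springer, 1986.

\bibitem{LMP} J. L. Lebowitz, A. Mazel and E. Presutti, Liquid-vapor phase transitions for systems with finite-range interactions, \emph{J. Stat. Phys.} 94 (1999).

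\bibitem{MW} C. Mathieu and D. B. Wilson, The min mean-weight cycle in a random network, \emph{Combin. Probab. Comput.} 22 (2013).

\bibitem{McG} K. McGoff, Random subshifts of finite type, \emph{Ann. Probab.} 40 (2012), 648--694.

\bibitem{McG2} K. McGoff, Pressure and escape rates for random subshifts of finite type, arXiv:1809.05586.

\bibitem{MP} K. McGoff and R. Pavlov, Random $\Z^d$-shifts of finite type, \emph{J. Mod. Dyn.} 10 (2016); arXiv:1408.4086.

\bibitem{Mie} J. Mi\c{e}kisz, Stable quasicrystalline ground states, \emph{J. Stat. Phys.} 88 (1997).

\bibitem{PS} S. A. Pirogov and Ya. G. Sinai, Phase diagrams of classical lattice systems, \emph{Theoret. and Math. Phys.} 25 (1975).

\bibitem{Rad86} C. Radin, Crystals and quasicrystals: a lattice gas model, \emph{Phys. Lett. A} 114 (1986).

\bibitem{Rad91} C. Radin, Global order from local sources, \emph{Bull. Amer. Math. Soc.} 25 (1991), 335--364.

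\bibitem{Tim} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{Zah} M. Zahradn\'ik, An alternate version of Pirogov--Sinai theory, \emph{Comm. Math. Phys.} 93 (1984).

\end{thebibliography}

\end{document}
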